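\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\title{Reversible Combinators by Two-Colouring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newenvironment{pf}{\par\noindent\textsc{Proof}\ \ }{\hfill$\Box$\par\medskip}

\newcommand{\Inj}{\mathcal{I}}
\newcommand{\PInv}{\mathcal{P}}
\newcommand{\Real}{\mathcal{R}}
\newcommand{\RInv}{\mathcal{S}}
\newcommand{\Aut}{\mathcal{A}}
\newcommand{\BAut}{\mathcal{B}}
\newcommand{\bang}{{!}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\WW}{\mathbf{W}}
\newcommand{\SSS}{\mathbf{S}}
\newcommand{\CL}{\mathbf{CL}}
\newcommand{\true}{\mathsf{true}}
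\newcommand{\false}{\mathsf{false}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\lra}{\leftrightarrow}

\begin{document}
\maketitle

\begin{abstract}
Abramsky showed that the partial injections computed by a simple class of
reversible automata form an affine combinatory algebra, so that functional
programs can be compiled into these automata. We give a short, self-contained
proof. Colour inputs and outputs with two colours, and call the colouring a
\emph{type} of a partial injection if each input in its domain has the colour
of its image. A partial injection is determined by its types, and on types the
feedback loop which defines application becomes modus ponens. Each combinator
equation then follows by substituting equals for equals. We also give complete
proofs of the two principal consequences: compilation of linear size, and
$\Sigma^0_1$-completeness of termination.
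\end{abstract}

\section{Introduction}

A computation which never discards information escapes Landauer's lower bound
on the dissipation of heat \cite{Lan}, and Bennett \cite{Ben} showed that every
computation can be arranged in this way. Simulating one machine by another,
however, says little about how reversible programs are to be put together.
Abramsky \cite{Abr} addressed this by finding algebraic structure in a class of
reversible machines, the \emph{biorthogonal automata}. His main theorem
\cite[Theorem~6.1]{Abr} states that the partial injections computed by these
automata form an \emph{affine combinatory algebra}, in which the partial
involutions form a subalgebra. From it he derives a syntax-directed compilation
of functional programs, and the universality of the model.

The substance of the theorem lies in eight equations, such as
$\BB\cdot a\cdot b\cdot c=a\cdot(b\cdot c)$, which must hold for arbitrary
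partial injections. Application is defined by a feedback loop. The two sides of
such an equation are therefore differently nested loops, and one has to show
that they compute the same function. For this step \cite{Abr} appeals to earlier
work, in particular to the categorical theory of \cite{AHS}.

We give a proof which removes the loops before any equation is considered. A
\emph{type} is just a two-colouring of inputs and outputs. Every type $A$ has a
left component $A_l$ and a right component $A_r$, and may be thought of as
$A_l\multimap A_r$. One look at the connected components of a graph shows that
\[
f\cdot g:Z \quad\Longleftrightarrow\quad
\exists A\;(f:A\;\wedge\;g:A_l\;\wedge\;A_r=Z).
\]
The rewrite rules defining a combinator say that certain components of its type
are equal. Substituting these equalities into the displayed formula gives the
combinator's equation.

Our Theorems~\ref{thm:inj}, \ref{thm:main} and~\ref{thm:univ} are the theorems
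with the same numbers in \cite{Abr}, for the same operations and combinators.
The first two are proved from the definitions alone. The last also uses two
textbook facts about recursive functions.

\subsection*{Related Work}

The model belongs to Girard's Geometry of Interaction \cite{Gir}, which Danos and
Regnier turned into a reversible abstract machine \cite{DR}. Abramsky, Haghverdi
and Scott \cite{AHS} obtain a linear combinatory algebra from any ``GoI
situation'' on a traced monoidal category. To prove the present theorem by that
route, one establishes the trace axioms for partial injections, supplies the
functor and retractions of a GoI situation, and calculates with traces.

Ciaffaglione, Honsell, Lenisa and Scagnetto \cite{CHLS} observed that the rules
of a combinator can be read as its principal type. For the fragment without
$\bang$, it is proved in \cite{HLS} that application of the involutions arising
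from such types agrees with unification; intersection types for $\bang$ are
introduced in \cite{CDHLS}. We owe the reading of rules as types to this work.
Our types are colourings rather than syntactic expressions. They describe every
partial injection, they need no unification, and they accommodate $\bang$
directly.

The colouring device also has a history. Do\v{s}en and Petri\'c \cite{DP},
following Brauer, represent an equivalence relation on a finite set by the
colourings constant on its classes. They show that the representation is
faithful, and that it turns composition by transitive closure into ordinary
composition of relations. Propositions~\ref{prop:det} and~\ref{prop:app} below
adapt this idea to partial injections. Describing a loop by an existentially
quantified invariant is also the principle of Floyd--Hoare logic; see
\cite{Bai,AMMO} for its treatment in terms of feedback.

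What the present paper adds is the following.
\begin{itemize}
\item The combination of these ideas proves all eight equations, including
those for $\bang$, from one statement about graphs. No trace axioms,
associativity of execution or comparison of execution paths are needed.
\item Two automata are applied to one another by adding four fixed rules. This
replaces the nine families of modified rules in \cite{Abr}.
\item The linear bound on compilation is proved for the number of symbols, as
well as for the number of rules.
\item Universality is deduced from the equations alone. The reduction in
\cite[Section~8]{Abr} also needs certain terms without a normal form to produce
no output. We avoid having to prove this.
\end{itemize}

\section{Biorthogonal Automata}

Let $T$ be the set of ground terms built from a constant $\eps$, unary symbols
$l$ and $r$, and a binary symbol $p$. We omit brackets after $l$ and $r$, so that
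$rlx$ means $r(l(x))$. A \emph{pattern} is a term which may contain variables.

An \emph{automaton} $\Aut=(Q,q_\iota,q_f,R)$ has a finite set $Q$ of states, an
initial state $q_\iota$, a final state $q_f$, and a finite set $R$ of rules
\[
(q,\pi)\rightarrow(\pi',q'),
\]
none of which enters $q_\iota$ or leaves $q_f$. Here $\pi,\pi'$ are patterns,
whose variables are local to the rule. For each ground substitution $\sigma$,
the rule takes the configuration $(q,\sigma\pi)$ to $(q',\sigma\pi')$. Unfolding
the definition in \cite{Abr}, we call $\Aut$ \emph{biorthogonal} if it satisfies:
\begin{description}
\item[Linearity] The two patterns of a rule have the same variables, and neither
repeats a variable.
\item[Non-ambiguity] Distinct rules leaving the same state have left patterns
with no common instance. Distinct rules entering the same state have right
patterns with no common instance.
\end{description}
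Every configuration then has at most one successor and at most one predecessor,
so that
\[
f_\Aut=\{(t,u)\mid (q_\iota,t)\rightarrow^*(q_f,u)\}
\]
is a partial injection on $T$. A run from $q_\iota$ to $q_f$ is
\emph{successful}. We may assume that $q_\iota\neq q_f$: otherwise $f_\Aut$ is the
identity, which is also computed by the single rule
$(q_\iota,x)\rightarrow(x,q_f)$ on two states.

Let $\Inj$ be the set of all partial injections on $T$. Let $\PInv$ consist of
the \emph{partial involutions}, those $f\in\Inj$ equal to their converse
$f^{\op}$. Let $\Real$ consist of the $f_\Aut$ with $\Aut$ biorthogonal, and put
$\RInv=\PInv\cap\Real$.

\section{Background on Combinatory Algebras}

\begin{definition}\label{def:aca}
An \emph{affine combinatory algebra} is a set with a binary operation $\cdot$
(associating to the left), a unary operation $\bang$, and eight elements which
satisfy, for all $a,b,c$,
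\[
\begin{array}{rcl@{\qquad\qquad}rcl}
\II\cdot a&=&a & \DD\cdot\bang a&=&a\\
\KK\cdot a\cdot b&=&a & \delta\cdot\bang a&=&\bang\bang a\\
\BB\cdot a\cdot b\cdot c&=&a\cdot(b\cdot c) &
\FF\cdot\bang a\cdot\bang b&=&\bang(a\cdot b)\\
\CC\cdot a\cdot b\cdot c&=&a\cdot c\cdot b &
\WW\cdot a\cdot\bang b&=&a\cdot\bang b\cdot\bang b .
\end{array}
\]
\end{definition}

The rest of this section is standard, and is needed only in
Sections~\ref{sec:comp} and~\ref{sec:univ}. Ordinary combinatory logic $\CL$ has
constants $\mathsf{k},\mathsf{s}$ and axioms $\mathsf{k}xy=x$ and
$\mathsf{s}xyz=xz(yz)$. Put $\true=\mathsf{k}$ and
$\false=\mathsf{k}(\mathsf{skk})$, so that $\true\,xy=x$ and $\false\,xy=y$. The
Church numerals $\bar n$ are closed terms with $\bar 0xy=y$, $\bar 1xy=xy$, and so
on. We shall use the following result \cite[Chapter~4]{HS}.

\begin{theorem}\label{thm:rep}
For every partial recursive function $\psi$ there is a closed term $M$ such that
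$\CL\vdash M\bar n=\bar m$ whenever $\psi(n)=m$.
\end{theorem}

Every affine combinatory algebra interprets $\CL$, with $MN$ read as
$M\cdot\bang N$ \cite{AHS}. Here is a quick verification. If $x$ occurs exactly
once in a term built with $\cdot$ alone, define
\[
\lambda^*x.\,x=\II,\qquad
\lambda^*x.\,M\cdot N=
\begin{cases}
\CC\cdot(\lambda^*x.\,M)\cdot N&\text{if $x$ occurs in $M$,}\\
\BB\cdot M\cdot(\lambda^*x.\,N)&\text{if $x$ occurs in $N$.}
\end{cases}
\]
By induction $(\lambda^*x.\,M)\cdot a=M[a/x]$, and each other variable keeps its
number of occurrences. Put
\[
\begin{gathered}
G=\lambda^*xyzw.\;\DD\cdot x\cdot z\cdot(\FF\cdot y\cdot(\delta\cdot w)),\\
\KK_s=\BB\cdot\KK\cdot\DD,\qquad
\SSS_s=\lambda^*xy.\;\WW\cdot(G\cdot x\cdot y).
\end{gathered}
\]
Then $\KK_s\cdot\bang a\cdot\bang b=a$ and
\[
\SSS_s\cdot\bang a\cdot\bang b\cdot\bang c
=G\cdot\bang a\cdot\bang b\cdot\bang c\cdot\bang c
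=a\cdot\bang c\cdot\bang(b\cdot\bang c).
\]
So if $\mathsf{k}$ and $\mathsf{s}$ are read as $\KK_s$ and $\SSS_s$, terms
provably equal in $\CL$ have the same denotation.

\section{The Types of a Partial Injection}

\subsection{The two operations}

For $f,g\in\Inj$, \emph{replication} and \emph{linear application} are defined by
\begin{align*}
\bang f&=\{(p(s,t),p(s,u))\mid s\in T,\ (t,u)\in f\},\\
f\cdot g&=f_{rr}\;\cup\;f_{rl};g;(f_{ll};g)^*;f_{lr},
\end{align*}
where $f_{ij}=\{(t,u)\mid(it,ju)\in f\}$ for $i,j\in\{l,r\}$, and the semicolon is
composition of relations. In words, to evaluate $f\cdot g$ at $t$ we give $rt$ to
$f$. Whenever $f$ answers $lv$, we give it $l\,g(v)$. When it answers $ru$, the
result is $u$. Clearly $\bang f\in\Inj$; that $f\cdot g\in\Inj$ is part of
Proposition~\ref{prop:app}.

\subsection{Types and their components}

Give each $t\in T$ an input port $t^-$ and an output port $t^+$.

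\begin{definition}
A \emph{type} is a function $A$ from the set of ports to $\{0,1\}$. For
$f\in\Inj$, we write $f:A$ if $A(t^-)=A(u^+)$ for all $(t,u)\in f$.
\end{definition}

The constant function $0$ is a type of every $f$.

\begin{proposition}\label{prop:det}
Partial injections with the same types are equal.
\end{proposition}
\begin{pf}
Suppose that $(t,u)$ belongs to $f$ but not to $g$. Give colour $1$ to $t^-$, and
to $g(t)^+$ if $g(t)$ is defined. Give colour $0$ to all other ports. This is a
type of $g$, since $g$ is a partial injection. It is not a type of $f$, since
$u^+$ has colour $0$.
\end{pf}

The \emph{components} of a type $A$ are the types $A_l$, $A_r$ and $A[s]$, for
$s\in T$, given by
\[
A_l(t^\pm)=A((lt)^\mp),\qquad
A_r(t^\pm)=A((rt)^\pm),\qquad
A[s](t^\pm)=A(p(s,t)^\pm).
\]
Note the change of sign in $A_l$: what a function outputs on the left is input
to its argument. Components are iterated from left to right, so
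$A_{rl}=(A_r)_l$. The maps $l$, $r$ and $p(s,-)$, for $s\in T$, are injective and
have disjoint ranges. Hence \emph{the components of a type may be prescribed
arbitrarily and independently}.

\subsection{Application is modus ponens}

Directly from the definitions,
\begin{equation}\label{eq:bang}
\bang f:A\quad\Longleftrightarrow\quad f:A[s]\ \text{ for all }s\in T.
\end{equation}
The corresponding statement for application is the heart of the proof.

\begin{proposition}\label{prop:app}
Let $f,g\in\Inj$. Then $f\cdot g\in\Inj$, and for every type $Z$,
\[
f\cdot g:Z\quad\Longleftrightarrow\quad
\exists A\;(f:A\;\wedge\;g:A_l\;\wedge\;A_r=Z).
\]
Moreover, $(f\cdot g)^{\op}=f^{\op}\cdot g^{\op}$.
\end{proposition}
\begin{pf}
Form the directed graph on the ports with edges
\[
t^-\rightarrow u^+\quad\text{for }(t,u)\in f,\qquad\qquad
(lt)^+\rightarrow(lu)^-\quad\text{for }(t,u)\in g.
\]
By the definition of application, $(t,u)\in f\cdot g$ exactly when there is a
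directed path from $(rt)^-$ to $(ru)^+$. At most one edge enters each port and at
most one leaves it, so each connected component is a directed path, possibly
infinite, or a cycle. No edge enters $(rt)^-$, and none leaves $(ru)^+$. Thus a
connected component contains at most one port $(rt)^-$ and at most one port
$(ru)^+$, and these two ports are connected exactly when $(t,u)\in f\cdot g$. In
particular, $f\cdot g\in\Inj$.

The conditions $f:A$ and $g:A_l$ together say that $A$ is constant on each
connected component. The condition $A_r=Z$ prescribes the colours of the ports
$(rt)^\pm$. Such an $A$ exists if and only if no connected component is prescribed
two different colours, that is, if and only if $f\cdot g:Z$.

Finally, reversing all edges and exchanging the two signs gives the graph for
$f^{\op}$ and $g^{\op}$.
\end{pf}

Using the proposition $n$ times, we obtain
\begin{equation}\label{eq:app}
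f\cdot g_1\cdots g_n:Z\quad\Longleftrightarrow\quad
\exists A\;\Bigl(f:A\;\wedge\;\bigwedge_{i=1}^{n}g_i:A_{r^{i-1}l}
\;\wedge\;A_{r^n}=Z\Bigr).
\end{equation}

\section{The Algebras $\Inj$ and $\PInv$}

\subsection{Rules are equations between types}

Figure~\ref{fig:comb} lists the rules of the eight combinators of \cite{Abr}. A
combinator is the set of all ground instances of its rules, taken in both
directions. For each combinator, no two of the displayed patterns have a common
instance, and each rule is linear. So all eight belong to $\PInv$.

\begin{figure}[ht]
\[
\begin{array}{c|c|rcl|rcl}
 & n & \multicolumn{3}{c|}{\text{Rules}} & \multicolumn{3}{c}{\text{Equations}}\\
\hline
\II & 1 & lx&\lra&rx & U&=&Z\\
\hline
\KK & 2 & lx&\lra&rrx & U&=&Z\\
\hline
\BB & 3 & lrx&\lra&rrrx & U_r&=&Z\\
    &   & llx&\lra&rlrx & U_l&=&V_r\\
    &   & rllx&\lra&rrlx & V_l&=&X\\
\hline
\CC & 3 & llx&\lra&rrlx & U_l&=&X\\
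    &   & lrlx&\lra&rlx & U_{rl}&=&V\\
    &   & lrrx&\lra&rrrx & U_{rr}&=&Z\\
\hline
\DD & 1 & l\,p(\eps,x)&\lra&rx & U[\eps]&=&Z\\
\hline
\delta & 1 & l\,p(p(s,t),x)&\lra&r\,p(s,p(t,x)) & U[p(s,t)]&=&Z[s][t]\\
\hline
\FF & 2 & l\,p(t,rx)&\lra&rr\,p(t,x) & U[t]_r&=&Z[t]\\
    &   & l\,p(t,lx)&\lra&rl\,p(t,x) & U[t]_l&=&V[t]\\
\hline
\WW & 2 & lrrx&\lra&rrx & U_{rr}&=&Z\\
    &   & ll\,p(t,x)&\lra&rl\,p(lt,x) & U_l[t]&=&V[lt]\\
    &   & lrl\,p(t,x)&\lra&rl\,p(rt,x) & U_{rl}[t]&=&V[rt]
\end{array}
\]
\caption{The combinators, their arities and their types ($s,t,x$ range over $T$)}
\label{fig:comb}
\end{figure}

Once $s$ and $t$ are fixed, each rule has the form $\alpha(x)\lra\beta(x)$, where
$\alpha$ and $\beta$ are composites of maps $l$, $r$ and $p(v,-)$ with $v\in T$.
Write $A_\alpha$ and $A_\beta$ for the corresponding iterated components. In every
rule, exactly one of $\alpha,\beta$ has an odd number of factors $l$ (an $l$ inside
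a tag $v$ is not a factor). So exactly one of these two components reverses
signs, and the condition which the rule imposes on a type $A$, namely
\[
A(\alpha(x)^-)=A(\beta(x)^+)\quad\text{and}\quad
A(\beta(x)^-)=A(\alpha(x)^+)\qquad\text{for all }x\in T,
\]
is simply $A_\alpha=A_\beta$.

The last column of the figure records these equations. For a combinator $h$ of
arity $n$, we have written $U,V,X$ for the first $n$ of the components
$A_l,A_{rl},A_{rrl}$, and $Z$ for $A_{r^n}$. These $n+1$ components may be
prescribed independently. Hence (\ref{eq:app}) becomes:
\begin{quote}
$h\cdot g_1\cdots g_n:Z$ if and only if the arguments have types $U,V,X$
respectively (as far as $n$ goes) which satisfy the equations listed for $h$.
\end{quote}

\subsection{Verifying the combinator equations}

Let $a,b,c\in\Inj$. By Proposition~\ref{prop:det}, it suffices to show that the
two sides of each equation in Definition~\ref{def:aca} have the same types. We
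use (\ref{eq:bang}) to unfold every $\bang$.

\paragraph{The combinators $\II$ and $\KK$.}
The only equation is $U=Z$, and $b$ always has the type $0$. So each of
$\II\cdot a:Z$ and $\KK\cdot a\cdot b:Z$ is equivalent to $a:Z$.

\paragraph{The combinator $\BB$.}
Eliminating $X$, we have $\BB\cdot a\cdot b\cdot c:Z$ if and only if
\[
\exists U\;\bigl(a:U\;\wedge\;
\exists V\,(b:V\wedge c:V_l\wedge V_r=U_l)\;\wedge\;U_r=Z\bigr).
\]
By Proposition~\ref{prop:app}, the inner formula says that $b\cdot c:U_l$, and the
whole says that $a\cdot(b\cdot c):Z$.

\paragraph{The combinator $\CC$.}
Eliminating $V$ and $X$, we have $\CC\cdot a\cdot b\cdot c:Z$ if and only if
\[
\exists U\;(a:U\;\wedge\;c:U_l\;\wedge\;b:U_{rl}\;\wedge\;U_{rr}=Z).
\]
By (\ref{eq:app}), this says that $a\cdot c\cdot b:Z$.

\paragraph{The combinators $\DD$ and $\delta$.}
Here we need a $U$ such that every $U[v]$ is a type of $a$. The equations
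prescribe some of the $U[v]$, and the others can be taken to be $0$. So
$\DD\cdot\bang a:Z$ if and only if $a:Z$. Likewise $\delta\cdot\bang a:Z$ if and
only if $a:Z[s][t]$ for all $s,t$, that is, $\bang\bang a:Z$.

\paragraph{The combinator $\FF$.}
Eliminating $V$, we have $\FF\cdot\bang a\cdot\bang b:Z$ if and only if
\[
\exists U\;\forall t\;(a:U[t]\;\wedge\;b:U[t]_l\;\wedge\;U[t]_r=Z[t]).
\]
The $U[t]$ may be chosen independently, so this says that $a\cdot b:Z[t]$ for all
$t$, that is, $\bang(a\cdot b):Z$.

\paragraph{The combinator $\WW$.}
Given $U$, the equations prescribe the $V[lt]$ and $V[rt]$, and the other
components of $V$ can be taken to be $0$. So a suitable type $V$ of $\bang b$
exists if and only if $b:U_l[t]$ and $b:U_{rl}[t]$ for all $t$. Hence
$\WW\cdot a\cdot\bang b:Z$ if and only if
\[
\exists U\;(a:U\;\wedge\;\bang b:U_l\;\wedge\;\bang b:U_{rl}\;\wedge\;U_{rr}=Z).
\]
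By (\ref{eq:app}), this says that $a\cdot\bang b\cdot\bang b:Z$.

\subsection{The two algebras}

All eight equations therefore hold in $\Inj$. The set $\PInv$ contains the
combinators. It is closed under both operations, because
$(\bang f)^{\op}=\bang(f^{\op})$ and $(f\cdot g)^{\op}=f^{\op}\cdot g^{\op}$. We have
proved the following.

\begin{theorem}\label{thm:inj}
With linear application, replication and the combinators of
Figure~\ref{fig:comb}, $\Inj$ is an affine combinatory algebra, and $\PInv$ is a
subalgebra.
\end{theorem}

\section{Realizing the Algebra by Automata}\label{sec:aut}

Let $\Aut$ and $\BAut$ be biorthogonal automata with disjoint sets of states. Let
their initial and final states be $q_\iota,q_f$ and $q'_\iota,q'_f$ respectively.

\subsection{Combinators and replication}

For a combinator, take two states, and for each of its rules $\pi\lra\pi'$ take
$(q_\iota,\pi)\rightarrow(\pi',q_f)$ and $(q_\iota,\pi')\rightarrow(\pi,q_f)$. This
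automaton computes the combinator. It is biorthogonal because the rules are
linear and the patterns have no common instances.

For replication, as in \cite{Abr}, replace each rule $(q,\pi)\rightarrow(\pi',q')$
of $\Aut$ by
\[
(q,p(y,\pi))\rightarrow(p(y,\pi'),q'),
\]
with $y$ a new variable. This preserves linearity and non-ambiguity. The new
automaton accepts only inputs $p(s,t)$, on which it runs $\Aut$ on $t$ and carries
$s$ along unchanged. So it computes $\bang f_\Aut$.

\subsection{Application}

Keep all the rules of $\Aut$ and $\BAut$. Add a new initial state $\mathsf{in}$, a
new final state $\mathsf{out}$, and the four rules
\[
\begin{array}{rcl@{\qquad\qquad}rcl}
(\mathsf{in},x)&\rightarrow&(rx,q_\iota) & (q_f,rx)&\rightarrow&(x,\mathsf{out})\\
(q'_f,x)&\rightarrow&(lx,q_\iota) & (q_f,lx)&\rightarrow&(x,q'_\iota).
\end{array}
\]
These rules are linear. No old rule leaves $q_f$ or $q'_f$, or enters $q_\iota$ or
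$q'_\iota$. So ambiguity could arise only between the two rules entering
$q_\iota$, or between the two leaving $q_f$. In each case one pattern is $lx$ and
the other is $rx$. The automaton is therefore biorthogonal.

On input $t$ it runs $\Aut$ on $rt$. Whenever $\Aut$ answers $lv$, it runs $\BAut$
on $v$ and restarts $\Aut$ on $l\,f_\BAut(v)$. When $\Aut$ answers $ru$, it outputs
$u$. This is the definition of $f_\Aut\cdot f_\BAut$.

\subsection{The main theorem}

Thus $\Real$ contains the combinators and is closed under both operations. Since
an intersection of subalgebras is a subalgebra, Theorem~\ref{thm:inj} gives the
main result.

\begin{theorem}\label{thm:main}
The set $\Real$ of partial injections computed by biorthogonal automata is an
affine combinatory subalgebra of $\Inj$, and $\RInv=\PInv\cap\Real$ is an affine
combinatory subalgebra of $\Real$.
\end{theorem}

\section{Compiling terms and reading their values}\label{sec:comp}

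The constructions of Section~\ref{sec:aut} turn a term into an automaton with
linearly many rules. Nested replications lengthen the patterns, however, so the
number of symbols may be quadratic. The remedy is the familiar one of pushing
$\bang$ to the leaves. We count each occurrence of a state or variable as one
symbol.

\begin{proposition}\label{prop:size}
Every closed term $M$, either of $\CL$ or built from the eight combinators by
$\cdot$ and $\bang$, can be compiled by structural recursion into a biorthogonal
automaton with $O(|M|)$ symbols which computes the denotation of $M$.
\end{proposition}
\begin{pf}
The translation from $\CL$ multiplies size by at most a constant, so we need only
treat terms of the second kind. With $h$ ranging over the combinators, put
\[
h^\sharp=\bang h,\qquad
(M\cdot N)^\sharp=\FF\cdot M^\sharp\cdot N^\sharp,\qquad
(\bang M)^\sharp=\delta\cdot M^\sharp .
\]
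By induction $M^\sharp=\bang M$ in $\Inj$, so $\DD\cdot M^\sharp=M$. The term
$\DD\cdot M^\sharp$ has size $O(|M|)$, and is built by application alone from
$\DD$, $\FF$, $\delta$ and the eight $\bang h$. Each of these has a fixed
automaton, and each application adds four rules of fixed size.
\end{pf}

A boolean value can be read from a single run.

\begin{proposition}\label{prop:read}
Let $k\in\Inj$ be the denotation of a closed term $M$ of $\CL$. If
$\CL\vdash M=\true$, then $k(rr\eps)$ is defined and has the form $lu$. If
$\CL\vdash M=\false$, then it is defined and has the form $rlu$.
\end{proposition}
\begin{pf}
For all $a,b\in\Inj$, the value of $k\cdot\bang a\cdot\bang b$ is $a$ in the first
case and $b$ in the second. Its evaluation at $\eps$ begins with $k(rr\eps)$. An
answer $lu$ leads to a call to $\bang a$, an answer $rlu$ to a call to $\bang b$,
and an answer $rru$ to the result $u$. Any other answer, or none, gives no result.
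Taking $a=b=\varnothing$ excludes $rru$. In the first case, taking $a=\id$ and
$b=\varnothing$ leaves only $lu$. In the second, taking $a=\varnothing$ and $b=\id$
leaves only $rlu$.
\end{pf}

\section{Universality}\label{sec:univ}

By Theorem~\ref{thm:rep} and the last two propositions, every recursive predicate
can be decided by compiling a term and making one reversible run. To treat
recursively enumerable sets, we must also show that some runs do not terminate.
We use a standard diagonal argument, of the kind which shows that creative sets
are complete \cite[Chapter~11]{Rog}.

Let $(\varphi_e)$ be a standard numbering of the partial recursive functions. We
need Kleene's recursion theorem with a parameter \cite[Chapter~11]{Rog}: for
every partial recursive $\theta(e,n)$, there is a total recursive map
$n\mapsto e_n$ such that $\varphi_{e_n}(0)\simeq\theta(e_n,n)$ for all $n$.

\begin{theorem}\label{thm:univ}
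Termination of a biorthogonal automaton on a given input is
$\Sigma^0_1$-complete. This holds whether termination means that the run is
successful or only that it is finite.
\end{theorem}
\begin{pf}
Both problems are clearly $\Sigma^0_1$. By Theorem~\ref{thm:rep}, choose $M$
representing $e\mapsto\varphi_e(0)$, and let $\Aut_e$ be the automaton compiled
from
\[
M\,\bar e\,(\mathsf{k}\,\true)\,\false .
\]
This term equals $\true$ if $\varphi_e(0)=1$, and $\false$ if $\varphi_e(0)=0$. By
Proposition~\ref{prop:read}, on input $rr\eps$ the automaton $\Aut_e$ has an output
of the form $lu$ in the first case, and of the form $rlu$ in the second.

Let $E$ be recursively enumerable. To compute $\theta(e,n)$, alternate between
steps of an enumeration of $E$ and steps of the run of $\Aut_e$ on $rr\eps$. If $n$
appears first, return $1$. If the run stops first, return $0$ if it has succeeded
with an output of the form $lu$, and $1$ otherwise.

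Take $e=e_n$ from the recursion theorem. The run cannot stop first, since either
returned value would contradict the behaviour just observed. So if $n\notin E$,
the run is infinite. If $n\in E$, then $n$ appears first, $\varphi_e(0)=1$, and the
run is successful. Thus $n\mapsto(\Aut_{e_n},rr\eps)$ reduces $E$ to both problems.
\end{pf}

\end{document}
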